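\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\poly}{{\rm poly}}
\newcommand{\Ot}{\tilde O}
\newcommand{\hn}{\hat n}
\newcommand{\LH}{{\rm\small 2-LOCAL HAMILTONIAN}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\title{The complexity of uniform quantum spin chains\\ and of spin systems given only by their shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oliveira and Terhal proved that \LH{} is QMA-complete for qubits on the square lattice, and Gharibian, Karaiskos and Rudolph have recently extended this to qubits on a line. We show that the problem on a line stays QMA-complete when every bond carries the same interaction with the same strength and only the local fields vary. This holds for every two-qubit interaction that is not of Ising type. For the Heisenberg chain, with either sign of the coupling, fields of bounded strength suffice. This answers a question of the latter authors. We also eliminate all adjustable coefficients. We give one explicit translation-invariant nearest-neighbor Hamiltonian for qubits on the square lattice whose ground state energy is QMA-complete as a function of the set of occupied sites, even when that set is a path. The proofs use a gadget that raises the rank of a bond without leaving the line, and an encoding of qubits in bound magnons.
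\end{abstract}

\section{Introduction}

How simple can a spin system be if its ground state energy is to remain hard to compute? The usual evidence of hardness is completeness for QMA. This is the class of promise problems for which a polynomial-size quantum circuit accepts some quantum witness with probability at least $2/3$ on YES-instances, and accepts every witness with probability at most $1/3$ on NO-instances. We write $\lambda(H)$ for the least eigenvalue of $H$.

\begin{defi}[\LH{} for a family]
The input is a member $H$ of a given family of 2-local Hamiltonians on $n$ qubits, with terms of norm at most $\poly(n)$, together with numbers $\alpha,\beta$ such that $\beta-\alpha\ge 1/\poly(n)$. One must decide whether $\lambda(H)\le\alpha$ or $\lambda(H)\ge\beta$, given that one of the two holds.
\end{defi}

All these problems are in QMA \cite{KSV}, and the unrestricted one is QMA-complete \cite{KKR}. Oliveira and Terhal \cite{OT} showed that the qubits can be placed on a square lattice. Their Hamiltonians use several kinds of interaction, two spatial dimensions, and strengths spread over a polynomial range. Later work has addressed each of these features.

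In two dimensions one kind of interaction is enough. Schuch and Verstraete \cite{SV} proved hardness for the Heisenberg model with local fields. Cubitt and Montanaro \cite{CM} classified all sets of two-qubit interactions on general weighted graphs, and Piddock and Montanaro \cite{PM} treated 2-D lattices.

Weights can be traded for graph structure \cite{CN,CGW}. Hecker \cite{Hec} proved QMA-completeness for one fixed interaction with unit weights on directed graphs of unbounded degree. He also reports \cite[Sec.~1.3]{Hec} recent work of others which does the same for the Heisenberg antiferromagnet on induced subgraphs of the triangular lattice of maximum degree three.

On a line, where classical spin problems are solved by dynamic programming, QMA-completeness was proved by Aharonov {\em et al.}\ \cite{AGIK}. Hallgren {\em et al.}\ \cite{HNN} lowered the number of levels per site to eight. The case of qubits was settled only recently.

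\begin{theorem}[Gharibian, Karaiskos and Rudolph {\cite[Theorem 1]{GKR}}]\label{thm:GKR}
\LH{} is {\rm QMA}-complete for the qubit Hamiltonians $\sum_{j,a}J^a_j\sigma^a_j\sigma^a_{j+1}+\sum_{j,a}b^a_j\sigma^a_j$ with polynomially bounded rational coefficients, where $(\sigma^1,\sigma^2,\sigma^3)=(X,Y,Z)$.
\end{theorem}

This is the only hardness result that we use. The same authors announce a version with bounded fields and a fixed pattern of couplings of period 13. They ask whether the period can be lowered to one, and in particular whether the uniform Heisenberg chain with arbitrary fields is QMA-complete \cite[Sec.~1.3]{GKR}.

To state our results we need some notation. For a real $3\times3$ matrix $M$ put $[M]=\sum_{a,b}M_{ab}\,\sigma^a\otimes\sigma^b$. A {\em chain} is a Hamiltonian
\[
H=\sum_{i=1}^{n-1}[M_i]_{i,i+1}+\sum_{i=1}^n b_i\cdot\sigma_i ,
\]
with {\em bonds} $M_i$ and {\em fields} $b_i\in\mathbb R^3$. It is {\em uniform} if all its bonds are equal. A bond is of {\em Ising type} if it is a real multiple, possibly zero, of $uu^T$ for some $u\in\mathbb R^3$.

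\begin{theorem}\label{thm:uniform}
Fix a bond $M$ with algebraic entries. If $M$ is not of Ising type, then \LH{} for uniform chains with bond $M$ is {\rm QMA}-complete. If $M$ is of Ising type, the problem is in {\rm StoqMA}.
\end{theorem}

The dividing line is the same as the one found in \cite{CM} for arbitrary weighted graphs with local fields. The fields in Theorem~\ref{thm:uniform} can be polynomially large. For the most familiar interactions they need not be.

\begin{theorem}\label{thm:heis}
For every fixed rational $\Delta\ge-1$, \LH{} is {\rm QMA}-complete for the chains
\[
\sum_j\left(X_jX_{j+1}+Y_jY_{j+1}+\Delta Z_jZ_{j+1}\right)+\sum_j b_j\cdot\sigma_j,\qquad |b_j|\le 2(1+\Delta)+\tfrac1{10}.
\]
In particular it is {\rm QMA}-complete for the antiferromagnet $\sum_j\sigma_j\cdot\sigma_{j+1}$ in fields of norm at most $4.1$, and for the ferromagnet $-\sum_j\sigma_j\cdot\sigma_{j+1}$ in fields of norm at most $0.1$.
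\end{theorem}

Here, as in \cite{GKR}, the instance is still written in finely tuned numbers. Our last result has no adjustable coefficients. Let $s=I-{\rm SWAP}$, and for a one-qubit unitary $W$ let $s^W=(I\otimes W)^\dagger s\,(I\otimes W)$. With $G=\exp\big(\frac{i\pi}{8}\frac{X+Z}{\sqrt2}\big)$, define
\[
h^{\rm hor}=s^G+\tfrac1{56}(Z\otimes I-I\otimes Z),\qquad
h^{\rm ver}=s^X+\tfrac1{56}(Z\otimes I-I\otimes Z).
\]
For a finite set $\Omega\subset\mathbb Z^2$, given as a list of sites, put one qubit on each site and let
\[
H_\Omega=\sum_{x,\,x+(1,0)\in\Omega}h^{\rm hor}_{x,\,x+(1,0)}+\sum_{x,\,x+(0,1)\in\Omega}h^{\rm ver}_{x,\,x+(0,1)}.
\]

\begin{theorem}\label{thm:shape}
\LH{} is {\rm QMA}-complete for the Hamiltonians $H_\Omega$, even when $\Omega$ induces a path whose steps go east, north or south. In particular, it is {\rm QMA}-complete on a line of qubits on which every term is one of three fixed two-qubit operators with unit weight.
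\end{theorem}

To our knowledge this is the first QMA-completeness result for nearest-neighbor qubits on a line with terms from a fixed finite set. Compared with the unweighted results above, it uses two interactions in place of one, and it lowers the degree to two, the least possible. The translation-invariant models of Gottesman and Irani \cite{GI} need no input except the system size, but their particles have many levels.

The proofs rest on two constructions. The first is a two-qubit block that transmits one interaction at first order and an additional $ZZ$ interaction at second order. Three applications of it turn bonds of rank one into arbitrary bonds. The second stores a qubit in the presence or absence of a magnon bound to a potential well. Small couplings then arise from tunneling, and their values are set by the arrangement of a few fixed pieces of potential.

Several ingredients come from earlier work. Mediator qubits are due to \cite{OT}, mediators pinned by strong fields to \cite{SV}, and logical qubits in strongly coupled blocks are used throughout \cite{CM}. Bausch \cite{Bau} used the exponential tail of a bound state to create energy scales. A qubit formed by the vacuum and a one-particle state, with controlled amplitude along a path, appears in \cite{Hec}. That twisted Heisenberg bonds can be straightened by local rotations is well known \cite{SEA}.

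Section~\ref{sec:pert} presents the gadgets, and Section~\ref{sec:uniform} combines them to prove Theorem~\ref{thm:uniform}. Section~\ref{sec:magnon} develops the magnon encoding and proves Theorem~\ref{thm:heis}. Section~\ref{sec:shape} proves Theorem~\ref{thm:shape}. The general spectral estimates are proved in the Appendix.

\section{Perturbation Theory on a Line}\label{sec:pert}

We say that a family $\cal C$ {\em simulates} a family $\cal D$ if, from $H\in\cal D$ and $\epsilon=1/\poly(n)$, one can compute in polynomial time a polynomially bounded $\tilde H\in\cal C$ and numbers $c$ and $\theta\ge1/\poly(n)$ such that
\[
|\lambda(\tilde H)-\theta\lambda(H)-c|\le\theta\epsilon .
\]
A constant number of simulations can be composed, and they transfer QMA-hardness from $\cal D$ to $\cal C$. We are free to rescale the target $H$, to change it by a small fraction of $\epsilon$ in norm, and to apply one-qubit unitaries. These act on bonds as $M_i\mapsto O_iM_iO_{i+1}^T$ with $O_i\in SO(3)$.

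Each gadget parameter below is obtained from a bounded number of coefficients and signs by a bounded number of algebraic operations. We can therefore compute with these parameters exactly, and round the fields and thresholds at the end.

The next two lemmas are versions of standard results \cite{KKR,BH}. Their proofs are in the Appendix. Inverses are taken on the range of $Q=I-P$, and effective Hamiltonians act on the range of $P$.

\begin{lemma}\label{lem:schur}
Let $P$ be a projector and suppose that $D=QHQ\ge\gamma Q$ with $\gamma>0$. Put $B=QHP$ and $H_{\rm eff}=PHP-B^\dagger D^{-1}B$. If $\|B\|,\|H_{\rm eff}\|\le\gamma/4$, then
$|\lambda(H)-\lambda(H_{\rm eff})|\le4\|H_{\rm eff}\|\,\|B\|^2/\gamma^2$.
\end{lemma}

\begin{lemma}\label{lem:second}
Let $P$ project onto the kernel of $H_0$, and suppose that $H_0\ge Q$. Let $V_0,V_1,V_2$ be Hermitian with norms at most $\Lambda\ge1$, and suppose that $PV_1P=PV_2P=0$. If $\delta\Lambda$ is below a small absolute constant, then
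\[
\lambda\left(\delta^{-4}H_0+\delta^{-2}V_2+\delta^{-1}V_1+V_0\right)=\lambda\left(PV_0P-PV_2H_0^{-1}V_2P\right)+O(\delta\Lambda^2).
\]
\end{lemma}

In every gadget $H_0$ is a sum of terms on disjoint blocks, and $\delta=1/\poly(n)$ is chosen last. We write $\Pi$ for the projector onto the kernel of one block, and mark logical states and operators with a bar.

\subsection{Gadgets for Bonds of Rank One}

{\sc The Subdivision Gadget.} This is the gadget of \cite{OT,SV}. Place a mediator $w$ between qubits $i$ and $i+1$, and let both new bonds equal $M$. For a unit vector $m$ and $1/\poly(n)\le t\le1$, take
\[
H_0=\frac{I-m\cdot\sigma_w}{t},\qquad V_2=\sum_aW_a\,(\sigma^a_w-m_a),\qquad W_a=\sum_b\left(M_{ba}\sigma^b_i+M_{ab}\sigma^b_{i+1}\right).
\]
Then $PV_2P=0$, and the second-order term is
\[
-\frac t2\sum_{a,b}\Big(\delta_{ab}-m_am_b+i\sum_c\varepsilon_{abc}m_c\Big)W_aW_b .
\]
Operators on $i$ and $i+1$ commute, so the two-qubit part of this expression is the bond
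\begin{equation}\label{eq:subdiv}
-t\,M(I-mm^T)M .
\end{equation}
We apply the gadget to all bonds at once, each with its own $t$ and $m$. Different gadgets excite different mediators, so there are no cross terms. The operator $V_0$ supplies the target fields and cancels the one-qubit terms created at second order. After multiplication by $\delta^2$, the Hamiltonian of Lemma~\ref{lem:second} is a uniform chain with bond $M$, up to a constant.

\medskip
{\sc The Angle Gadget.} Let ${\cal C}_k$ be the family of chains whose bonds have rank at most $k$. If all bonds have rank one, then each inner qubit is coupled to the left along one line of $\mathbb R^3$ and to the right along another. We call the angle in $[0,\pi/2]$ between these lines the {\em angle} of the qubit. Let ${\cal R}(\alpha_1,\alpha_2)$ be the family of such chains whose bonds have norm at least $1/\poly(n)$ and whose angles alternate between $\alpha_1$ and $\alpha_2$.

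\begin{lemma}\label{lem:angle}
For fixed $\alpha_1,\alpha_2\in(0,\pi/2]$ with algebraic cosines, ${\cal R}(\alpha_1,\alpha_2)$ simulates ${\cal C}_1$.
\end{lemma}

\begin{proof}
We first fix unit vectors $m_0\ne\pm m_1$ and $o$ such that $o\cdot m_0=o\cdot m_1$ and the lines through $o$ and $2m_1-m_0$ meet at angle $\alpha_1$. To see that they exist, note that $|2m_1-m_0|\ge1$ and $(2m_1-m_0)\cdot(m_1-m_0)=\frac32|m_1-m_0|^2$. So when $m_0$ is close to $m_1$, the vector $2m_1-m_0$ makes an angle below $\alpha_1$ with the plane $(m_1-m_0)^\perp$. As $o$ turns in that plane, every larger angle up to $\pi/2$ occurs. Put $c=o\cdot m_0$, so that $|c|<1$. Choose the phases of the spin states $\ket{m_0},\ket{m_1}$ so that $\kappa=\langle m_0|m_1\rangle\in(0,1)$.

Each target qubit becomes a block of two qubits with
\[
H_0=\sum_{a=0,1}\frac{1+a}2\,(I-m_a\cdot\sigma)\otimes\proj a .
\]
The logical states are $\ket{\bar a}=\ket{m_a,a}$, and the excited state $\ket{m_a^\perp,a}$ has energy $1+a$. The Pauli operators of the second qubit compress to $\kappa\bar X,\kappa\bar Y,\bar Z$, so every logical field is available in $V_0$.

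Let $L=o\cdot\sigma-c$ act on the first qubit of a block, and let $O=\cos\alpha_2\,Z+\sin\alpha_2\,X$ act on the second. Take
\[
V_2=\sum_i(g_iO_i+\eta_i)\otimes L_{i+1}
\]
with real $g_i,\eta_i$, where $i$ labels blocks. The physical chain has angles $\alpha_1,\alpha_2$. We have $\Pi L\Pi=0$ and $\bar O:=\Pi O\Pi=\cos\alpha_2\,\bar Z+\kappa\sin\alpha_2\,\bar X$. Up to phases,
\[
L\ket{\bar a}=\sqrt{1-c^2}\,\ket{m_a^\perp,a},\qquad
(I-\Pi)O\ket{\bar a}=d\,\ket{m_{1-a}^\perp,1-a},\qquad d=\sqrt{1-\kappa^2}\,\sin\alpha_2 .
\]
The $i$th term of $V_2$ excites block $i+1$ and no block to its right, so there are no cross terms. Its second-order contribution is
\[
-(1-c^2)\sum_{a'}\left(\frac{(g_i\bar O+\eta_i)^2}{1+a'}+g_i^2d^2\sum_a\frac{\proj{\bar a}}{3-a+a'}\right)\otimes\proj{\bar a'} .
\]
Since $\bar O^2$ is a scalar, the two-qubit part is
\[
(1-c^2)\left(-\frac{g_i\eta_i}2\,\bar O+\frac{g_i^2d^2}{48}\,\bar Z\right)\otimes\bar Z .
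\]
We can thus produce $(x_i\bar O+y_i\bar Z)\otimes\bar Z$ for any $x_i$ and any $y_i\ge1/\poly(n)$.

Write the target bonds as $u_iv_{i+1}^T$ with $|v_{i+1}|=1$, and let $v_1$ be any unit vector. Going from left to right, rotate qubit $i$ so that $v_i$ is the $z$-direction and $u_i$ lies in the $xz$-plane. Then $u_i\cdot\bar\sigma=x_i\bar O+y_i\bar Z$ for some $x_i,y_i$. If $y_i<0$, change the signs of both $u_i$ and $v_{i+1}$ before treating qubit $i+1$. Finally increase every $y_i$ by a small inverse polynomial, and apply Lemma~\ref{lem:second}.
\end{proof}

\subsection{A Gadget that Raises the Rank}

Put $\sigma^+=\ket1\bra0$ and $\sigma^-=\ket0\bra1$. For $\zeta\in\mathbb C$ let $\sigma(\zeta)=\zeta\sigma^++\zeta^*\sigma^-$. For $x\in\mathbb R^3$ let $x_\perp=x_1+ix_2$, so that $x\cdot\sigma=\sigma(x_\perp)+x_3Z$. We denote the standard basis of $\mathbb R^3$ by $e_1,e_2,e_3$.

\medskip
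{\sc The Pair Gadget.} A block again has two qubits, numbered 1 and 2. Let
\[
\Gamma=E_0\proj{01}+E_1\proj{10},\qquad F=\sigma(\zeta_1)_1+\sigma(\zeta_2)_2,
\]
where $(E_0,E_1)$ is $(1,E)$ or $(E,1)$ for some $E\ge1$. The logical states are $\ket{00}$ and $\ket{11}$. With $\omega=1+1/E$ we have $\bra{11}F\Gamma^{-1}F\ket{00}=\omega\zeta_1\zeta_2$. Choose any $f_1,f_2\in\mathbb C$ with
\begin{equation}\label{eq:ff}
f_1f_2=\omega\zeta_1\zeta_2,
\end{equation}
and let $C$ be the sum of $\sigma(f_1)\otimes\sigma(f_2)$ and the diagonal part of $\Pi F\Gamma^{-1}F\Pi$. Then $C$ commutes with $\Pi$, and $\Pi C\Pi=\Pi F\Gamma^{-1}F\Pi$. The block Hamiltonian is $\Gamma+\delta F+\delta^2C$. Its two-qubit part, the {\em inner bond}, is a combination of $Z\otimes Z$ and $\sigma(f_1)\otimes\sigma(f_2)$.

We analyze the block with the Schrieffer--Wolff rotation \cite{BDL} $U=e^{\delta S}$, where $S=\Pi F\Gamma^{-1}-\Gamma^{-1}F\Pi$. Since $[\Gamma,S]=-F$,
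\begin{equation}\label{eq:sw}
U^\dagger(\Gamma+\delta F+\delta^2C)U=\Gamma+\delta^2\Gamma_2+\delta^3\Gamma_3+\delta^4\Gamma_4+\dots,\qquad\Gamma_2=C+\tfrac12[F,S].
\end{equation}
Conjugation by $Z\otimes Z$ has the same effect as $\delta\mapsto-\delta$. Hence $\Pi\Gamma_3\Pi=0$, and $\Gamma_2$ commutes with $\Pi$. Our choice of $C$ gives $\Pi\Gamma_2\Pi=0$, so $\Gamma_2\Pi=0$.

Next we need operators that couple a block to its neighbors. For $\chi\in\mathbb C$,
\[
\Pi[\sigma(\chi)_2,S]\Pi=-\Pi\left(\sigma(\chi)_2\Gamma^{-1}F+F\Gamma^{-1}\sigma(\chi)_2\right)\Pi=\bar\sigma(-\omega\zeta_1\chi)+\mbox{diagonal terms},
\]
and the diagonal terms are real-linear in $\chi$. So if $\zeta_1\ne0$, there is a linear form $t$ on $\mathbb R^3$ for which the operator
\begin{equation}\label{eq:port}
O_2(x)=\sigma\Big(\!-\frac{x_\perp}{\omega\zeta_1}\Big)_2+\delta\,t(x)Z_2
\end{equation}
has an expansion
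\begin{equation}\label{eq:portexp}
U^\dagger O_2(x)U=O^{(0)}+\delta O^{(1)}+\delta^2O^{(2)}+\dots,\qquad
\Pi O^{(0)}\Pi=0,\quad \Pi O^{(1)}\Pi=x\cdot\bar\sigma+{\rm const}.
\end{equation}
If $\zeta_1=0$ we define only $O_2(e_3)=\delta Z_2$, which also satisfies Eq.~(\ref{eq:portexp}). The operators $O_1(x)$ on qubit 1 are defined in the same way, with $\zeta_2$ in place of $\zeta_1$.

For a bond $M$ let $q_0=|\bra{11}[M]\ket{00}|^2$ and $q_1=|\bra{10}[M]\ket{01}|^2$. A bond $N$ with a given decomposition $N=M+\xi e_3e_3^T$ is {\em active} if $q_0$, $q_1$ and $|\xi|$ are all at least $1/\poly(n)$. A bond is {\em passive} if $N=M$ is a multiple of $e_3e_3^T$.

\begin{lemma}\label{lem:pair}
Let $H$ be a chain whose bonds $N_i$ are active or passive, and in which every qubit meets an active bond. Then $H$ is simulated by a chain
\[
\tilde H=\delta^{-4}\sum_i(\Gamma+\delta F+\delta^2C)_i+\delta^{-2}\sum_{i,a,b}(M_i)_{ab}\,O_2(e_a)_i\,O_1(e_b)_{i+1}+\mbox{fields}.
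\]
In each block, $\zeta_1\ne0$ exactly when the bond to the right is active, and $\zeta_2\ne0$ exactly when the bond to the left is active. The phases of $\zeta_1,\zeta_2$ may be chosen freely, as may polynomially bounded $f_1,f_2$ subject to Eq.~(\ref{eq:ff}). The {\em outer bond} between blocks $i$ and $i+1$ has rank at most that of $M_i$.
\end{lemma}

\begin{proof}
The claim about ranks holds because $O_1$ and $O_2$ are linear. For the fields take $\delta^{-1}\sum_iO(y_i)_i$, where $O$ is one of $O_1,O_2$ that is defined on all of $\mathbb R^3$.

Conjugate every block by its $U$. Up to an error of norm $\delta\cdot\poly(n)$ we obtain the form in Lemma~\ref{lem:second}, with $H_0=\sum_i\Gamma_i$ and
\[
V_2=\sum_i(\Gamma_2)_i+\sum_iW_i,\qquad W_i=\sum_{a,b}(M_i)_{ab}\,O_2^{(0)}(e_a)_i\,O_1^{(0)}(e_b)_{i+1}.
\]
Every term of $V_1$ contains a factor $\Gamma_3$ or $O^{(0)}$. Thus $PV_1P=PV_2P=0$. By Eq.~(\ref{eq:portexp}), the two-qubit part of $PV_0P$ is $\sum_i[M_i]$.

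In the second-order term $\Gamma_2$ drops out, because $\Gamma_2\Pi=0$. The operator $W_i$ vanishes for a passive bond. For an active bond it flips the two facing qubits and so excites exactly the blocks $i$ and $i+1$. Hence there are no cross terms, and the contribution of $W_i$ is diagonal. Let primes refer to block $i+1$, and put $\tau=1/(\omega^2|\zeta_1\zeta_2'|)$. From $\ket{\bar a,\bar a'}$ the flip has squared amplitude $\tau^2q_{a\oplus a'}$ and costs energy $E_a+E'_{1-a'}$. The coefficient of $\bar Z\otimes\bar Z$ is therefore
\[
-\frac{\tau^2}4\sum_{a,a'}\frac{(-1)^{a+a'}q_{a\oplus a'}}{E_a+E'_{1-a'}}=
\begin{cases}
\ \ \frac{\tau^2}4\left(\frac{\omega q_1}2-\frac{2q_0}{1+E}\right)&\mbox{if }E_0=E_0',\\[4pt]
-\frac{\tau^2}4\left(\frac{\omega q_0}2-\frac{2q_1}{1+E}\right)&\mbox{if }E_0\ne E_0'.
\end{cases}
\]
Take $E=\poly(n)$ at least $8\max(q_0/q_1,q_1/q_0)$ for every active bond. Both brackets are then at least $\min(q_0,q_1)/4$.

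Choosing $E_0\in\{1,E\}$ block by block from left to right, we give each coefficient the sign of $\xi_i$. We then set $|\zeta_2'|=1$ and choose $|\zeta_1|$ to make the coefficient equal to $\xi_i$. Each modulus is used for one bond only, and it lies between $1/\poly(n)$ and $\poly(n)$. The effective bonds are now $N_i$. The effective field on block $i$ is $y_i$ plus a vector that depends on neither $\delta$ nor the $y$'s, so we can make it equal to the target field.
\end{proof}

\section{{\small 2-LOCAL HAMILTONIAN} on a Uniform Chain}\label{sec:uniform}

We now compose the gadgets. Several times we will have to keep a few polynomials in a parameter $t$ away from zero. If they have $d$ roots in all, then one of the values $t=0,\epsilon',\dots,d\epsilon'$ is at distance at least $\epsilon'/2$ from every root. For $d=O(1)$, leading coefficients at least one and $\epsilon'=1/\poly(n)$, all the polynomials have modulus at least $1/\poly(n)$ at this value. We call such a $t$ {\em generic}.

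\begin{lemma}\label{lem:rank}
${\cal C}_1$ simulates the family ${\cal C}_3$ of all chains.
\end{lemma}

\begin{proof}
Let $\cal A$ be the family of chains of even length with two properties. The bonds $(2k,2k+1)$ have rank at most one, and each qubit has a plane in $\mathbb R^3$ that contains all directions along which it is coupled. We apply Lemma~\ref{lem:pair} three times.

\begin{itemize}
\item {\em ${\cal C}_2$ simulates ${\cal C}_3$.} For a bond $N$ let $N_\perp$ be its upper left $2\times2$ block. Add $t\,{\rm diag}(2,1,1)$ to $N$, with $t$ small and generic for $\det N$, $\det N_\perp$ and $N_{11}\pm N_{22}$. Put $\xi=\det N/\det N_\perp$. Then $M=N-\xi e_3e_3^T$ is singular. Moreover $q_0\ge(N_{11}-N_{22})^2$ and $q_1\ge(N_{11}+N_{22})^2$, so every bond is active. In the simulating chain both the inner and the outer bonds have rank at most two.

\item {\em $\cal A$ simulates ${\cal C}_2$.} For each bond choose a plane containing its column space and a plane containing its row space. The at most two planes at a qubit share a line, which we rotate to the $z$-axis. Every bond now has the form
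\begin{equation}\label{eq:planar}
[N]=p_{11}\,\sigma(\chi)\otimes\sigma(\chi')+p_{12}\,\sigma(\chi)\otimes Z+p_{21}\,Z\otimes\sigma(\chi')+p_{22}\,Z\otimes Z,
\end{equation}
with $|\chi|=|\chi'|=1$ and a real $2\times2$ matrix $p$. Add $tI$ to $p$, with $t$ small and generic for $p_{11}$ and $\det p$, and put $\xi=\det p/p_{11}$. Then $M$ has rank one and $q_0=q_1=p_{11}^2$. So every bond is active, and the outer bonds have rank at most one.

It remains to arrange the planes. Consider an inner target qubit, and let $\chi_1$ and $\chi_2$ be its phases in Eq.~(\ref{eq:planar}) for the left and right bond. By Eq.~(\ref{eq:port}), the outer bonds meet qubits 1 and 2 of its block along directions whose transverse parts are real multiples of $\chi_1/\zeta_2$ and $\chi_2/\zeta_1$. Choose the phase of $\zeta_1$ so that $(\zeta_1\zeta_2)^2/(\chi_1\chi_2)$ is real, and take $f_1=\chi_1/\zeta_2$. Then Eq.~(\ref{eq:ff}) makes $f_2$ a real multiple of $\chi_2/\zeta_1$. Hence qubit $k$ of the block is coupled only through $Z$ and $\sigma(f_k)$. In the two end blocks we take $f_1=f_2=0$, and each qubit there is coupled along at most two lines.

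\item {\em ${\cal C}_1$ simulates $\cal A$.} Rotate each qubit so that its plane contains the $z$-axis, and so that its bond of type $(2k,2k+1)$, if it has one, acts along that axis. These bonds become passive. The other bonds have the form (\ref{eq:planar}), and we make them active with $M$ of rank one as before. Every qubit meets exactly one active bond, so $\zeta_1\zeta_2=0$ in every block and we may take $f_1=f_2=0$. All inner and outer bonds then have rank at most one.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Suppose that $M$ is not of Ising type. By Theorem~\ref{thm:GKR} and Lemmas~\ref{lem:angle} and~\ref{lem:rank}, it is enough to simulate ${\cal R}(\alpha_1,\alpha_2)$ for some nonzero $\alpha_1,\alpha_2$.

Up to one-qubit rotations, the bonds of a rank-one chain are determined by their norms and the angles. Indeed, write them as $J_iu_iv_{i+1}^T$ with unit vectors, and choose signs from left to right so that $J_i>0$ and $u_i\cdot v_i\ge0$. Two pairs of unit vectors with the same inner product differ by a rotation. In Eq.~(\ref{eq:subdiv}) the norms can be set through $t$, after rescaling the target. So we need only obtain nonzero rank-one bonds with nonzero angles of period two.

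If $M=uv^T$ has rank one, then $u$ and $v$ are not parallel. Take any $m$ with $v^T(I-mm^T)u\ne0$. The bond (\ref{eq:subdiv}) is then a nonzero multiple of $M$.

If $M$ has rank two, let $\cal V$ be its column space. For an orthonormal basis $x,m$ of $\cal V$, the bond (\ref{eq:subdiv}) equals $-t(Mx)(M^Tx)^T$. We alternate between two such vectors $x,y$. The angles are nonzero if $M^Tx\times My\ne0$ and $M^Ty\times Mx\ne0$. Since $M^T\cal V$ is a plane and $M{\cal V}\ne\{0\}$, neither of these bilinear maps vanishes identically on ${\cal V}\times{\cal V}$. Both conditions therefore hold on a dense open set.

If $M$ has rank three, one subdivision with constant $t$ and $m$ gives a uniform chain with a bond of rank two, and the previous case applies.

Finally, let $M$ be of Ising type. One-qubit rotations turn all bonds into multiples of $Z\otimes Z$ and all transverse fields into nonpositive multiples of $X$. The Hamiltonian is then stoquastic, so the problem is in StoqMA \cite{BBT}.
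\end{proof}

\section{Heisenberg Chains in Bounded Fields}\label{sec:magnon}

Let $\hn=\proj1$. By Theorem~\ref{thm:uniform} the problem is QMA-complete for the chains
\begin{equation}\label{eq:xy}
H_{\rm XY}=-\sum_{i=1}^{n-1}\left(\sigma_i^+\sigma_{i+1}^-+\sigma_i^-\sigma_{i+1}^+\right)+\sum_{i=1}^n\left(\mu_i\hn_i+\sigma(\beta_i)_i\right),\qquad|\mu_i|,|\beta_i|\le\poly(n).
\end{equation}
We will simulate these by $H'+V$, where $V$ is very small and
\begin{equation}\label{eq:hprime}
H'=\sum_j\left(s_{j,j+1}+u\,\hn_j\hn_{j+1}\right)+\sum_jv_j\hn_j
\end{equation}
with a fixed $u\ge0$. The operator $H'$ annihilates the vacuum $\ket{0\dots0}$ and conserves the number of ones, which we call magnons. On the amplitudes $f_j$ of a one-magnon state it acts as
\[
(Af)_j=\sum_{k:\,|k-j|=1}(f_j-f_k)+v_jf_j .
\]

Put $g=49/4$ and $J=g^{-K}$, where $K$ is divisible by four and is about $C\log n$ for a large constant $C$. Let $\ell=K^{O(1)}$ be a positive multiple of 8. The notation $\Ot$ hides factors polynomial in $n$ and $K$, with degrees that do not depend on $C$.

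\subsection{Wells and Wires}

The potential $v$ is assembled from three pieces. The sites of a piece are numbered from 0, and its last site is identified with site 0 of the next piece.
\begin{center}
\begin{tabular}{lccc}
piece & number of bonds & sites with $v=+\frac1{14}$ & sites with $v=-\frac1{14}$\\[2pt]\hline
flat & 8 & none & none\\
ramp & 58 & $8,\ 29,\ 54$ & $58$\\
well & 10 & $8$ & $10$
\end{tabular}
\end{center}
A {\em wire} is a sequence of flats and exactly $K$ ramps that ends with a ramp. The chain is
\[
\mbox{wire }0,\quad\mbox{well }1,\quad\mbox{wire }1,\quad\dots,\quad\mbox{well }n,\quad\mbox{wire }n .
\]
The ends are modified slightly. Wire 0 consists of a single bond followed by $K$ ramps, wire $n$ has one additional flat at its end, and the two end sites of the chain have $v=1/28$. At all remaining sites $v=0$.

On each wire let $\phi$ equal 1 on the first two sites and obey the zero-energy equation
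\begin{equation}\label{eq:rec}
\phi_{j+1}-\phi_j=\phi_j-\phi_{j-1}+v_j\phi_j .
\end{equation}
A solution that enters a ramp with value 1 and slope 0 has the values $1,\frac52,\frac{35}4,\frac{49}4$ at sites $8,29,54,58$. Its slopes just after these sites are $\frac1{14},\frac14,\frac78,0$. Thus $\phi$ is nondecreasing, is constant on flats, gains a factor $g$ on each ramp, and ends at $1/J$.

Define the {\em resistance} to the right of site $j$ by
\[
R_j=\sum_{k\ge j}\frac1{\phi_k\phi_{k+1}},
\]
where the sum runs over the bonds $(k,k+1)$ of the wire. On wire $n$ we add $28J^2$ to every $R_j$. The function $\phi_jR_j$ has constant Wronskian with $\phi$, so it too solves Eq.~(\ref{eq:rec}) inside the wire. Let $R^{(i)}$ be the value of $R_j$ at the first site of wire $i$. We encode $\mu_i$ in $R^{(i)}$, with the numbers of flats between successive ramps serving as digits.

\begin{lemma}\label{lem:wire}
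Wires $1,\dots,n$ can be chosen in polynomial time so that:
\begin{enumerate}
\item $1/R^{(i)}=1/112+J\mu_i/128+\Ot(J^{3/2})$;
\item each wire has $O(K+\ell)$ sites, and $\phi_j^2R_j=O(\ell)$ at all of them;
\item the wires agree up to the end of ramp $K/4$, and this common part contains $\ell/8$ consecutive flats on which $\phi=\ell^{O(1)}$;
\item no flat lies between ramp $3K/4$ and ramp $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We lay pieces from left to right, at first aiming at a total resistance of 112. Let $\rho$ be the resistance still missing, multiplied by the current value of $\phi^2$. A flat replaces $\rho$ by $\rho-8$. A ramp replaces it by $g^2(\rho-c_0)$, where
\[
c_0=8+\frac{21}{5/2}+\frac{25}{(5/2)(35/4)}+\frac4{(35/4)(49/4)}<18 .
\]
In particular, a ramp multiplies any $\rho\ge20$ by more than 15.

Start from $\rho=112$ and lay ramps until $\rho\ge\ell+20$. This takes $O(\log\ell)$ ramps and leaves $\rho=O(\ell)$. From then on lay a flat if $\rho\ge28$, and a ramp otherwise. This rule begins with at least $\ell/8$ flats, and afterwards it keeps $\rho$ in $[20,28g^2]$.

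Just after ramp $K/4$, change the aim from 112 to $(1/112+J\mu_i/128)^{-1}$. At that point $\phi^2=J^{-1/2}$ and $\rho\ge2g^2$. So $\rho$ changes by $\Ot(\sqrt J)<1$, and the rule continues to work. After ramp $3K/4$ lay only ramps. There $\phi^2=J^{-3/2}$, so the missing resistance and the resistance of the rest of the wire are both $O(J^{3/2})$. This proves 1, 3 and 4.

For 2, note that $\phi_j^2R_j=\rho+O(1)$ at the ends of all pieces up to ramp $3K/4$. Beyond that ramp $\phi_j^2R_j$ is a bounded geometric sum, and within a piece $\phi$ changes by at most a factor $g$.
\end{proof}

For each well define a one-magnon mode by
\[
\psi_i=\begin{cases}
J\phi_j&\mbox{on wire }i-1,\\
1,\dots,1,\frac{15}{14},\frac87&\mbox{on sites }0,\dots,8,9,10\mbox{ of well }i,\\
\frac87\,\phi_jR_j/R^{(i)}&\mbox{on wire }i,
\end{cases}
\]
and $\psi_i=0$ elsewhere. Substitution shows that $A\psi_i$ vanishes except for the following entries:
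\begin{equation}\label{eq:defect}
\begin{array}{ll}
\frac87\left(\frac1{R^{(i)}}-\frac1{112}\right)=\frac{J\mu_i}{112}+\Ot(J^{3/2})&\mbox{at site 10 of well }i,\\[5pt]
-\frac{8J}{7R^{(i)}}=-\frac J{98}+\Ot(J^2)&\mbox{at site 0 of well }i+1,\mbox{ if }i<n,\\[5pt]
-J\mbox{ and }\frac{13}{14}J&\mbox{at sites 9 and 10 of well }i-1,\mbox{ if }i>1,\\[5pt]
\frac J{28}&\mbox{at the first site of the chain, if }i=1.
\end{array}
\end{equation}
At the last site of the chain $A\psi_n$ vanishes because the last two values of $\psi_n$ are in the ratio $29:28$.

Cut each of the wires $1,\dots,n-1$ at the bond that follows ramp $K/2$, where $\phi=J^{-1/2}$. This divides the sites into blocks $B_1,\dots,B_n$, with well $i$ in $B_i$. Let $\Psi=\sum_i\psi_i$, let $\psi_i^0$ be the restriction of $\Psi$ to $B_i$, and put $\nu_i=\|\psi_i^0\|_2^2$ and $\nu=\nu_1$.

On wire $i$ we have $\psi_i=O(\ell/\phi)$ by Lemma~\ref{lem:wire}. On the part of that wire in $B_i$ we also have $\psi_i=\Omega(1/\phi)$, as one sees by keeping only the first term of $R_j$. It follows that $\Psi>0$ everywhere, that $1\le\nu\le\Ot(1)$, and that
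\begin{equation}\label{eq:est}
\|\psi_i-\psi_i^0\|_1=\Ot(\sqrt J),\qquad\nu_i=\nu+\Ot(\sqrt J),\qquad\psi_i(j)\psi_k(j')=\Ot(J)
\end{equation}
for $i\ne k$ and $|j-j'|\le1$. The middle estimate uses parts 3 and 4 of Lemma~\ref{lem:wire}. Within $K/4$ ramps of their wells the modes have the same profile up to $\Ot(J^{3/4})$, and farther away their squares are $\Ot(\sqrt J)$.

\subsection{Many Magnons}

Define the commuting operators
\[
a_i=\nu_i^{-1/2}\sum_j\psi_i(j)\,\sigma_j^+,\qquad a_i^0=\nu_i^{-1/2}\sum_j\psi_i^0(j)\,\sigma_j^+ .
\]
For $x\in\{0,1\}^n$ let $T\ket x=\prod_ia_i^{x_i}\ket{0\dots0}$, and define $T_0$ in the same way from the $a_i^0$. The map $T_0$ is a tensor product of isometries, one for each block, and
\begin{equation}\label{eq:compress}
T_0^\dagger\sigma_j^+T_0=\nu_k^{-1/2}\,\Psi_j\,\bar\sigma_k^+\qquad\mbox{for }j\in B_k .
\end{equation}

\begin{lemma}\label{lem:magnon}
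Put $\theta=J/(98\nu)$. Let $V$ be Hermitian, with
\[
\|V\|=\Ot(J),\qquad T_0^\dagger VT_0=\theta\sum_i\bar\sigma(\beta_i)_i+\Ot(J^{3/2}).
\]
Then $\lambda(H'+V)=\theta\big(\lambda(H_{\rm XY})+\Ot(\sqrt J)\big)$.
\end{lemma}

\begin{proof}
{\sc The gap.} Put $r_j=\Psi_{j+1}/\Psi_j$ and
\begin{equation}\label{eq:w}
w_j=s_{j,j+1}+(r_j-1)\hn_j+(r_j^{-1}-1)\hn_{j+1}=\proj{\chi_j}+(r_j+r_j^{-1}-2)\proj{11}\ge0,
\end{equation}
where $\ket{\chi_j}=r_j^{1/2}\ket{10}-r_j^{-1/2}\ket{01}$. Comparing one-site terms gives the identity
\[
H'=\sum_jw_j+u\sum_j\hn_j\hn_{j+1}+\sum_j\frac{(A\Psi)_j}{\Psi_j}\,\hn_j .
\]
By Eq.~(\ref{eq:defect}), $A\Psi$ is positive at the first site. Its other nonzero entries are $\Ot(J)$ and lie in wells, where $\Psi\ge1$. Hence $H'\ge\sum_jw_j-\Ot(J)$.

Drop the terms $w_j$ on the cuts. On a block, $\Psi$ agrees within a factor $O(\ell)$ with the function that equals $J\phi$ before the well, 1 on it, and $1/\phi$ after it. That function is nondecreasing up to the well and nonincreasing after it. On the bond between sites 8 and 9 of the well we have $r_j=15/14$. So Lemma~\ref{lem:gap} of the Appendix applies to every block with $\kappa=O(\ell)$, and
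\begin{equation}\label{eq:gap}
H'+V\ge\gamma\,(I-T_0T_0^\dagger)-\Ot(J),\qquad\gamma=K^{-O(1)} .
\end{equation}

{\sc The trial states.} Expanding $a_i=a_i^0+(a_i-a_i^0)$ gives
\[
T=\sum_{Y\subseteq\{1,\dots,n\}}\ \prod_{i\in Y}(a_i-a_i^0)\ T_0\prod_{i\in Y}\bar\sigma_i^- .
\]
By Eq.~(\ref{eq:est}), $\|T-T_0\|\le(1+\Ot(\sqrt J))^n-1=\Ot(\sqrt J)$.

Now commute $H'$ through the product that defines $T\ket x$, until it reaches the vacuum. On the vacuum, $[H',a_i]$ acts as
\[
d_i=\nu_i^{-1/2}\sum_j(A\psi_i)_j\,\sigma_j^+ .
\]
The double commutator $d_{ik}=[[H',a_i],a_k]$ is a sum of two-site operators that create two magnons. It is therefore a combination of the operators $\sigma_j^+\sigma_{j+1}^+$, and for $i\ne k$ its coefficients are $\Ot(J)$ by Eq.~(\ref{eq:est}). Triple commutators vanish, since two sites cannot hold three magnons. We obtain the exact formula
\[
H'T=\sum_id_i\,T\bar\sigma_i^-+\sum_{i<k}d_{ik}\,T\bar\sigma_i^-\bar\sigma_k^- .
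\]
In particular $\|H'T\|=\Ot(J)$.

Multiply this formula by $T^\dagger$, and replace $T$ by $T_0$ on the right-hand side. The error is $\Ot(J^{3/2})$. The operator $T_0^\dagger\sigma_j^+\sigma_{j+1}^+T_0$ is zero inside a block and $\Ot(J)$ across a cut, so the second sum contributes $\Ot(J^2)$. The first sum is given by Eqs.~(\ref{eq:defect}) and (\ref{eq:compress}). Using
\[
\tfrac87\cdot\tfrac1{112}=\tfrac1{98},\qquad -\tfrac{15}{14}+\tfrac87\cdot\tfrac{13}{14}=-\tfrac1{98},
\]
we find $T_0^\dagger d_iT_0=\theta(\mu_i\bar\sigma_i^+-\bar\sigma_{i+1}^+-\bar\sigma_{i-1}^+)+\Ot(J^{3/2})$, where terms with index $0$ or $n+1$ are omitted. Together with the hypothesis on $V$ this gives
\begin{equation}\label{eq:tht}
T^\dagger(H'+V)T=\theta H_{\rm XY}+\Ot(J^{3/2}).
\end{equation}

{\sc Conclusion.} Let $P$ project onto the range of $T$. Since $\|P-T_0T_0^\dagger\|=\Ot(\sqrt J)$, Eq.~(\ref{eq:gap}) gives $Q(H'+V)Q\ge\frac\gamma2Q$. Also $\|(H'+V)P\|=\Ot(J)$. By Lemma~\ref{lem:schur}, $\lambda(H'+V)$ is within $\Ot(J^2)$ of the least eigenvalue of $P(H'+V)P$ on the range of $P$. The isometry $T(T^\dagger T)^{-1/2}$ identifies this operator with the left side of Eq.~(\ref{eq:tht}) up to $\Ot(J^{3/2})$.
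\end{proof}

For large enough $C$, the error $\Ot(\sqrt J)$ is below any given inverse polynomial, while $\theta\ge1/\poly(n)$. Thus $H'+V$ simulates $H_{\rm XY}$.

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
Take $u=2(1+\Delta)$ and $\ell=8$. Let $V$ consist of the fields $\theta\sqrt{\nu_i}\,\sigma(\beta_i)$ on site 8 of well $i$, where $\Psi=1$. By Eq.~(\ref{eq:compress}), Lemma~\ref{lem:magnon} applies. Up to constants,
\[
2(s+u\,\hn\otimes\hn)=-X\otimes X-Y\otimes Y+\Delta\,Z\otimes Z-(1+\Delta)(Z\otimes I+I\otimes Z),\qquad 2v_j\hn_j=-v_jZ_j .
\]
So $2(H'+V)$ is a uniform chain whose fields have norm at most $2(1+\Delta)+\frac1{14}+\Ot(J)$. For $\Delta=-1$ it is the ferromagnet. Conjugating every second qubit by $Z$ gives the signs in the statement.
\end{proof}

\section{Representation by a Region of the Square Lattice}\label{sec:shape}

In the last proof the potential took only five values, and the only finely tuned coefficients were those of $V$. We now produce the potential from the corners of a lattice path, and $V$ from the order of its steps.

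\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Take $u=0$. We describe a path by its steps $\sE$ (east), $\sN$ (north) and $\sS$ (south). The single bond at the start of wire 0 becomes $\sN$, and the pieces become
\[
\mbox{flat}=\sE^8,\qquad\mbox{ramp}=\sE^8\,\sS^{21}\,\sE^8\sN^9\sE^8\,\sS^4,\qquad\mbox{well}=\sE^8\,\sS^2 .
\]
In wire $i\ge1$ we replace the $\ell/8$ consecutive flats of Lemma~\ref{lem:wire} by $\sE^8z_i$, for a word $z_i\in\{\sE,\sN\}^{\ell-8}$ to be chosen below. Let $\Omega$ be the set of sites visited. Any $\sN$ and any $\sS$ are separated by at least eight steps $\sE$. Hence the parts of $\Omega$ in two adjacent columns share exactly one row, and $\Omega$ induces a path.

{\sc The bonds.} Number the sites along the path from 0. Let $t_j=G$ if the step from $j-1$ to $j$ is $\sE$, and $t_j=X$ otherwise. Since $s^X$ is symmetric under exchange of its qubits, the bond $(j-1,j)$ carries $s^{t_j}$ in all three cases.

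We ignore the phases of one-qubit unitaries, so that $G^8=X^2=I$. The product of the $t_j$ along a flat, a ramp or a well is then $I$. Let $W_i$ be their product, from left to right, along $z_i$.

Conjugate $H_\Omega$ by $\bigotimes_jU_j$. Since $s$ commutes with every $U\otimes U$, the term $s^{t_j}$ becomes $s^W$ with $W=U_{j-1}t_jU_j^\dagger$. Take $U_0=X$ and $U_j=U_{j-1}t_j$, except that $U_j=I$ at the last site of each word $z_i$. Then every bond carries $s$, apart from the last bond of $z_i$, which carries $s^{W_i}$. At the ends of all pieces $U_j=I$.

{\sc The fields.} At an inner site the two terms $\pm Z/56$ cancel, unless the site begins or ends a run of steps $\sS$. Where such a run begins they add up to $-Z/28$, which is $\hn/14$ up to a constant. Where it ends they add up to $+Z/28$.

In a well, $U_j=I$ at sites 8 and 10, so the potential there is $+\frac1{14}$ and $-\frac1{14}$. In a ramp, $U_j=I,X,I,I$ at sites $8,29,54,58$. The sign at site 29 is therefore reversed, and the potential is $+\frac1{14},+\frac1{14},+\frac1{14},-\frac1{14}$. The first site of the path has the field $+Z/56$ and $U_0=X$, and the last has $-Z/56$ and $U_j=I$. Both give the potential $\frac1{28}$. So, up to a known constant, $H_\Omega$ is unitarily equivalent to $H'+V$ with
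\[
V=\sum_i\left(s^{W_i}-s\right),
\]
where the $i$th term acts on the last bond of $z_i$.

{\sc The words.} Let $(j-1,j)$ be that bond. It lies in $B_i$, and $\phi$ is constant there. By Lemma~\ref{lem:wire}, the slope
\[
\Psi_j-\Psi_{j-1}=-\frac8{7R^{(i)}\phi_j}
\]
has modulus at least $\ell^{-O(1)}$. In the rest of the proof we write ${\rm i}$ for the imaginary unit. Put
\[
\eta_i=\frac{\theta\beta_i\sqrt{\nu_i}}{{\rm i}\,(\Psi_j-\Psi_{j-1})}=\Ot(J),
\]
and suppose that $W_i$ is within $O(J^2)$ of $\exp({\rm i}\,\sigma(\eta_i))$. Then
\[
s^{W_i}-s={\rm i}\,[s,\sigma(\eta_i)_j]+\Ot(J^2).
\]
The commutator term changes the number of magnons by one. Its matrix element from the vacuum to $\psi_i^0/\sqrt{\nu_i}$ is ${\rm i}\,\eta_i(\Psi_j-\Psi_{j-1})/\sqrt{\nu_i}=\theta\beta_i$. Hence $V$ satisfies the hypotheses of Lemma~\ref{lem:magnon}.

It remains to find such words. As rotations, $X$ and $G$ have angles $\pi$ and $\pi/4$, and their axes are $\pi/4$ apart. Up to a common change of basis they are the Hadamard gate and the $\pi/8$ gate or its inverse, so they generate a dense subgroup of $SO(3)$. Their inverses are $X$ and $G^7$. The Solovay--Kitaev algorithm \cite{KSV,DN} approximates any element within $\epsilon$ by a word of length $O(\log^4(1/\epsilon))$ in such generators, in time polylogarithmic in $1/\epsilon$.

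Apply it to $\exp({\rm i}\,\sigma(\eta_i)/2)$ with $\epsilon=J^2$. Write the resulting word twice, so that its length is even, and pad it with copies of $\sN^2$ to length $\ell-8$. This is possible for some $\ell=O(K^4)$ that depends only on $K$, and which can therefore be fixed before the wires are built. Lemma~\ref{lem:magnon} now shows that $H_\Omega$ simulates $H_{\rm XY}$.

Read along the path, every term of $H_\Omega$ is $h^{\rm hor}$, $h^{\rm ver}$, or $h^{\rm ver}$ with its qubits exchanged. This proves the last sentence of the theorem.
\end{proof}

\section{Discussion}

Oliveira and Terhal named the wide spread of interaction strengths as the drawback of their reduction. Theorem~\ref{thm:shape} removes that spread on the same lattice, and needs only a path in it. The hierarchy of energy scales is still present, but it is now stored in distances of polylogarithmic size. The promise gap is an inverse polynomial of high degree, which we have not tried to optimize.

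Several questions remain. We have only placed the Ising chain with arbitrary fields in StoqMA, and we do not know its exact complexity. Our argument for bounded fields uses conservation of the number of magnons, so it does not cover every interaction in Theorem~\ref{thm:uniform}. We also do not know whether the three terms in Theorem~\ref{thm:shape} can be reduced to two. With a single term one arrives at the fully translation-invariant qubit chain, whose complexity is another open question of \cite{GKR}.

\appendix

\section{Spectral Estimates}

\begin{proof}[Proof of Lemma~\ref{lem:schur}]
For $|z|\le\gamma/2$ let $\Sigma(z)=PHP-B^\dagger(D-z)^{-1}B$. By the Schur complement criterion, $H\ge z$ if and only if $\Sigma(z)\ge z$. Put $b=\|B\|/\gamma\le1/4$. The resolvent identity gives $\|\Sigma(z)-H_{\rm eff}\|\le2|z|b^2$.

Let $e=\lambda(H_{\rm eff})$, and take any $t$ with $4|e|b^2<t\le\gamma/4$. For $z=e\pm t$ we have $2|z|b^2\le2|e|b^2+t/8<t$. Hence $H\ge e-t$ holds and $H\ge e+t$ fails. Now let $t$ decrease to $4|e|b^2$.
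\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
In the notation of Lemma~\ref{lem:schur} we have $PHP=PV_0P$, and we may take $\gamma=\delta^{-4}/2$. Moreover
\[
B=\delta^{-2}\big(QV_2P+O(\delta\Lambda)\big),\qquad D^{-1}=\delta^4\big(H_0^{-1}+O(\delta^2\Lambda)\big).
\]
So $H_{\rm eff}=PV_0P-PV_2H_0^{-1}V_2P+O(\delta\Lambda^2)$. The error in Lemma~\ref{lem:schur} is $O(\delta^4\Lambda^4)$, which is smaller.
\end{proof}

The last lemma shows that a block binds only one magnon. Its proof uses the canonical path method for Markov chains \cite{DS}. The terms $\proj{\chi_j}$ also underlie the blocks of \cite{GKR}, which have one ground state for every number of magnons. Here the additional $\proj{11}$ term in Eq.~(\ref{eq:w}) removes all but two of them.

\begin{lemma}\label{lem:gap}
Let $\Psi_1,\dots,\Psi_L>0$, and define $r_j$ and $w_j$ as in Eq.~(\ref{eq:w}). Suppose that, for some $\kappa\ge1$ and some bond $(p,p+1)$,
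\begin{enumerate}
\item $1/\kappa\le r_j\le\kappa$ for all $j$, and $r_p+r_p^{-1}-2\ge1/\kappa$;
\item $\Psi_j\le\kappa\Psi_k$ whenever $k$ lies in the smallest interval containing $j$, $p$ and $p+1$.
\end{enumerate}
Then the kernel of $\sum_jw_j$ is spanned by the vacuum and the one-magnon state $\Psi$, and all other eigenvalues are $\Omega(\kappa^{-5}L^{-4})$.
\end{lemma}

\begin{proof}
Both states are annihilated by every $w_j$, and the number of magnons is conserved. So let $\Phi$ have a fixed positive number of magnons, and put ${\cal E}=\bra\Phi\sum_jw_j\ket\Phi$. We regard a basis state as a set $x$ of occupied sites, and put $\pi(x)=\prod_{j\in x}\Psi_j$.

Fix a bond and a direction, and let $x\mapsto x'$ move a magnon across that bond to an empty site. By Eq.~(\ref{eq:w}) and condition 1,
\begin{equation}\label{eq:local}
\sum_x\Big|\Phi(x)-\frac{\pi(x)}{\pi(x')}\Phi(x')\Big|^2\le\kappa{\cal E},\qquad\sum_{x\ni p,\,p+1}|\Phi(x)|^2\le\kappa{\cal E},
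\end{equation}
where the first sum runs over the $x$ that allow the move. Along any sequence of moves $x^0,\dots,x^m$ we have
\begin{equation}\label{eq:tele}
\Phi(x^0)=\frac{\pi(x^0)}{\pi(x^m)}\Phi(x^m)+\sum_{t<m}\frac{\pi(x^0)}{\pi(x^t)}\Big(\Phi(x^t)-\frac{\pi(x^t)}{\pi(x^{t+1})}\Phi(x^{t+1})\Big).
\end{equation}

If there is one magnon, move it to $p$. By condition 2 all the ratios $\pi(x^0)/\pi(x^t)$ are at most $\kappa$. So $|\Phi(j)-\Psi_j\Phi(p)/\Psi_p|\le L\kappa\sqrt{\kappa\cal E}$ for every $j$. The squared distance of $\Phi$ from the span of $\Psi$ is thus at most $L^3\kappa^3\cal E$.

If there are at least two magnons, enlarge the interval $[p,p+1]$ one site at a time, in a fixed order, until it contains two of them. Sort the configurations into classes by the positions $j<k$ of these two. They can be brought to $p$ and $p+1$ by at most $2L$ moves that depend only on $(j,k)$. If $j\le p$, move the right one first, and otherwise move the left one first. No other magnon is in the way.

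Condition 2 gives $\pi(x^0)/\pi(x^t)\le\kappa^2$, and on one class each map $x^0\mapsto x^t$ is injective. By Eqs.~(\ref{eq:local}) and (\ref{eq:tele}), the restriction of $\Phi$ to a class has norm at most $(2L+1)\kappa^2\sqrt{\kappa\cal E}$. There are fewer than $L^2$ classes, so $\|\Phi\|^2=O(L^4\kappa^5)\,\cal E$.
\end{proof}

\end{document}
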